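# The partial orders that embed into the P-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume Martin's axiom for σ-centered posets, or just $\operatorname{cov}(\mathcal M)=\mathfrak c=2^{<\mathfrak c}$. We prove that a partial order embeds into the P-points under Rudin–Keisler reducibility, or under Tukey reducibility, if and only if it has at most $2^{\mathfrak c}$ elements and each element has at most $\mathfrak c$ predecessors. A single embedding into the rapid P-points works for both orders. This settles the embedding problem of Blass and of Raghavan and Shelah. For the Rudin–Keisler order, $\operatorname{cov}(\mathcal M)=\mathfrak c$ suffices.

## 1. Introduction

All ultrafilters on $\omega$ are nonprincipal. An ultrafilter $\mathcal U$ is a *P-point* if every $g\in\omega^\omega$ is constant or finite-to-one on a member of $\mathcal U$. It is *rapid* if for every $g\in\omega^\omega$ some $T\in\mathcal U$ satisfies $|T\cap g(n)|\le n$ for all $n$.

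We write $\mathcal V\le_{RK}\mathcal U$ if $\mathcal V=\pi(\mathcal U):=\{A:\pi^{-1}[A]\in\mathcal U\}$ for some $\pi\in\omega^\omega$, and $\mathcal V\le_{RB}\mathcal U$ if $\pi$ can be taken finite-to-one. We write $\mathcal V\le_T\mathcal U$ if some monotone map $\mathcal U\to\mathcal V$ has range cofinal in $(\mathcal V,\supseteq)$. Then $\le_{RB}$ implies $\le_{RK}$, which implies $\le_T$.

**Problem.** Assuming MA(σ-centered), which partial orders embed into the P-points under $\le_{RK}$? Which embed under $\le_T$?

Blass asked the first question for ordinals in 1973 [B1, Question 4]. Raghavan and Shelah [RS] formulated the general question, which they regard as implicit in [B1], together with its Tukey analogue.

Write ${\downarrow}p=\{r:r\le p\}$. Call a partial order $P$ *admissible* if
$$|P|\le 2^{\mathfrak c}\qquad\text{and}\qquad |{\downarrow}p|\le\mathfrak c\ \text{ for all }p\in P.$$
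A counting argument shows that admissibility is necessary for either kind of embedding (Section 2). The question is whether it is sufficient.

### Previous results

- Under MA(σ-centered), Blass [B1] embedded $\omega_1$ and $\mathbb R$ for $\le_{RK}$, and Dobrinen and Todorcevic [DT] embedded $\omega_1$ for $\le_T$. These papers also give antichains of size $2^{\mathfrak c}$.
- Under MA(σ-centered), Raghavan and Shelah [RS] embedded $\mathcal P(\omega)/\mathrm{fin}$, and hence every partial order of size at most $\mathfrak c$, for both orders. They left the case of larger partial orders open.
- Kuzeljević and Raghavan [KR1] embedded the ordinal $\mathfrak c^+$ for both orders under CH, and indicated the changes needed under MA. Raghavan and Verner [RV] obtained Rudin–Keisler chains of this length by another method.
- Under $\mathfrak b=\mathfrak c$, Starosolski [S] embedded the long line and each ordinal below $\mathfrak c^+$ for $\le_{RK}$.

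See [KR2] for a survey.

### New results

A *simultaneous embedding* of $P$ is a family $(\mathcal U_p)_{p\in P}$ of ultrafilters such that
$$q\le p\ \Rightarrow\ \mathcal U_q\le_{RB}\mathcal U_p,\qquad\qquad q\not\le p\ \Rightarrow\ \mathcal U_q\not\le_T\mathcal U_p .$$
Such a family is an order embedding for each of $\le_{RB}$, $\le_{RK}$ and $\le_T$.

**Theorem A.** *Assume $\operatorname{cov}(\mathcal M)=\mathfrak c=2^{<\mathfrak c}$, as holds under CH or MA(σ-centered). For a partial order $P$ the following are equivalent.*

1. *$P$ is admissible.*
2. *$P$ embeds into the P-points under $\le_{RK}$.*
3. *$P$ embeds into the P-points under $\le_T$.*
4. *$P$ has a simultaneous embedding into the rapid P-points.*

**Theorem B.** *Assume only $\operatorname{cov}(\mathcal M)=\mathfrak c$, and let $P$ be admissible.*

1. *$P$ embeds into the rapid P-points under $\le_{RK}$.*
2. *If $|P|\le\mathfrak c$, or if $\mathfrak c$ is regular and $|P|\le\mathfrak c^+$, then $P$ has a simultaneous embedding into the rapid P-points.*

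Theorem A answers both parts of the Problem, with no restriction on the value of $2^{\mathfrak c}$. It applies, for instance, to the lattice of countable subsets of $2^{\mathfrak c}$, to $\mathfrak c^+\times\mathfrak c^+$, and to every tree of height at most $\mathfrak c^+$ and size at most $2^{\mathfrak c}$.

### Method

The starting point is the canonization of cofinal maps in [DT] and [D]: a Tukey reduction from a P-point is generated by a finitary map. So there are only $\mathfrak c$ maps to defeat, and each can be defeated by finite approximations. However, each must be defeated for up to $2^{\mathfrak c}$ pairs of ultrafilters.

We build all the ultrafilters together in $\mathfrak c$ steps, using two ideas. First, a step may impose $2^{\mathfrak c}$ constraints, provided their finite subsystems have fewer than $\mathfrak c$ isomorphism types. One Cohen real then serves them all. Second, we reveal the order of $P$ slowly, on a schedule that lets us defeat every map for every relevant pair.

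The finite products with projections in Section 3, and the counting in Lemma 4.4, adapt the creatures of [RS]. The stratification in Section 5 is in the spirit of Todorcevic's subadditive $\rho$-function [T].

## 2. Cited facts

**Fact 2.1** ([DT, Theorem 20]; [D, Theorem 1.3 and Lemma 2.4]). *If $\mathcal U$ is a P-point and $\mathcal V\le_T\mathcal U$, there is a continuous monotone $\varphi:\mathcal P(\omega)\to\mathcal P(\omega)$ such that $\varphi[\mathcal U]$ is a cofinal subset of $\mathcal V$.*

By compactness, such a $\varphi$ is finitary: for each finite $w\subseteq\omega$ and all sufficiently large $m$,
$$\varphi(X)\cap w=\varphi(X\cap m)\cap w\quad\text{for all }X\subseteq\omega. \tag{1}$$

There are $\mathfrak c$ continuous monotone maps, and $\varphi$ and $\mathcal U$ determine $\mathcal V$. So a P-point has at most $\mathfrak c$ Tukey predecessors. Since there are only $2^{\mathfrak c}$ ultrafilters, each of (2) and (3) in Theorem A implies (1). Clearly (4) implies (2) and (3). It remains to prove that (1) implies (4).

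**Fact 2.2** (see [B2]). *$\operatorname{cov}(\mathcal M)=\mathfrak c$ holds if and only if, for every countable poset and every family of fewer than $\mathfrak c$ dense subsets, some filter meets them all. MA(σ-centered) implies $\operatorname{cov}(\mathcal M)=\mathfrak c=2^{<\mathfrak c}$.*

**Fact 2.3** (product Ramsey theorem; see [GRS]). *For all $n,k$ there is $K$ such that every 2-colouring of a product of $n$ sets of size $K$ is constant on a product of $k$-element subsets.*

From now on assume $\operatorname{cov}(\mathcal M)=\mathfrak c$ and $P\ne\emptyset$.

## 3. Grids and states

Let $(F,\sqsubseteq)$ be a finite nonempty partial order, and put $F_p=\{r\in F:r\sqsubseteq p\}$. A *grid* $u$ on $F$ consists of nonempty finite sets $H_r$ $(r\in F)$ and injections
$$u_p:\prod_{r\in F_p}H_r\longrightarrow\omega\qquad(p\in F)$$
with pairwise disjoint ranges. The range of $u_p$ is the *$p$-part*, and $\operatorname{ran}u$ is the union of the parts. The *points* of $u$ are the tuples
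$$\big(u_p(s{\restriction}F_p)\big)_{p\in F}\in\omega^F,\qquad s\in\prod_{r\in F}H_r .$$
Every element of the $p$-part is the $p$-coordinate of a point.

If every $H_r$ has size $k$, then $u$ is a *$k$-grid*, and $|\operatorname{ran}u|\le |F|k^{|F|}$. Shrinking the sets $H_r$ gives a *subgrid*. A set $C\subseteq\omega^F$ *contains* $u$ if it contains all points of $u$. It is *large* if it contains a $k$-grid for every $k\geq1$.

Deleting $s(p)$ from $H_p$ removes the integer $u_p(s)$ from the range. Applying this repeatedly to a big enough grid gives:

**(G)** A large set contains, for every $k$, a $k$-grid whose range avoids any prescribed finite set.

**Lemma 3.1.**

(a) *$\omega^F$ is large. If $C_0\cup C_1$ is large, then $C_0$ or $C_1$ is large.*

(b) *Let $(F',\sqsubseteq')$ be a finite partial order with $F\subseteq F'$ and ${\sqsubseteq}\subseteq{\sqsubseteq'}$. If $C\subseteq\omega^F$ is large, then $C'=\{x\in\omega^{F'}:x{\restriction}F\in C\}$ is large.*

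(c) *The converse of* (b) *holds if $\sqsubseteq$ is the restriction of $\sqsubseteq'$ to $F$.*

*Proof.* (a) The first assertion is clear. By Fact 2.3, for each $k$ one of $C_0,C_1$ contains a $k$-grid. One of them does so for infinitely many $k$, and hence for all $k$.

(b) Fix $k$-element sets $H'_r$ $(r\in F')$. Take a $k^{|F'|}$-grid $u$ in $C$, with sets $H_r$. For $r\in F$ fix an injection $c_r:\prod_{v\in F'_r}H'_v\to H_r$. For $p\in F$ and $s\in\prod_{v\in F'_p}H'_v$ put
$$u'_p(s)=u_p\big((c_r(s{\restriction}F'_r))_{r\in F_p}\big).$$
This makes sense because $r\in F_p$ implies $F'_r\subseteq F'_p$. The map $u'_p$ is injective because $u_p$ and $c_p$ are, and its range lies in that of $u_p$. For $p\in F'\setminus F$ choose injections $u'_p$ with fresh, pairwise disjoint ranges. Every point of $u'$ restricts to a point of $u$, so $C'$ contains $u'$.

(c) Given a $k$-grid in $C'$, fix one value of $s(r)$ for each $r\in F'\setminus F$, and keep only the maps indexed by $F$. This gives a $k$-grid in $C$. ∎

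Now let $\sqsubseteq$ be any partial order on $P$. A *cylinder* is a set $\{x\in\omega^P:x{\restriction}F\in C\}$, where $F\subseteq P$ is finite and nonempty. Call it *$\sqsubseteq$-large* if $C$ is large for the order induced on $F$. By Lemma 3.1:

- largeness does not depend on the choice of $F$;
- the cylinders that are not large form a proper ideal in the Boolean algebra of cylinders;
- a large cylinder remains large when $\sqsubseteq$ is enlarged.

A *constraint with parameter* $S\subseteq\omega^2$ is a cylinder $\{x:(x_p,x_q)\in S\}$, where $p=q$ is allowed. Examples, in obvious notation, are $[x_p\in A]$, $[\pi(x_p)=x_q]$, and their complements.

**Definition 3.2.** A *$\sqsubseteq$-state* is a set $\Gamma$ of constraints such that

- every finite intersection of members of $\Gamma$ is $\sqsubseteq$-large, and
- fewer than $\mathfrak c$ parameters suffice to write all members of $\Gamma$.

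An *extension* of $\Gamma$ is a $\sqsubseteq$-state $\Gamma'\supseteq\Gamma$ that needs only countably many additional parameters.

There is no bound on the cardinality of $\Gamma$ itself.

A *task* for $\Gamma$ is a triple $(F,C,k)$, where $F\subseteq P$ is finite and nonempty, $k\ge1$, and $C\subseteq\omega^F$ is the solution set of finitely many members of $\Gamma$ with indices in $F$. In particular $C$ is large. The following criterion is immediate.

**(E)** Let $\Theta$ be a set of constraints using countably many parameters. Suppose that for every task $(F,C,k)$, the set $C$ contains a $k$-grid whose points satisfy all members of $\Theta$ with indices in $F$. Then $\Gamma\cup\Theta$ is an extension of $\Gamma$.

Suppose $P$ also carries one additional unary or binary relation, called the *marking*. Tasks $(F,C,k)$ and $(F',C',k)$ are *isomorphic* if some bijection $F\to F'$ is an isomorphism for $\sqsubseteq$ and for the marking, and carries $C$ to $C'$.

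**Lemma 3.3.** *Let $\mathbb Q$ be a countable poset. Suppose each task for a state $\Gamma$ is assigned a dense set $E(F,C,k)\subseteq\mathbb Q$, and isomorphic tasks are assigned the same set. Then some filter meets all these sets, as well as any countably many further dense sets.*

*Proof.* Let $\lambda<\mathfrak c$ be an infinite bound on the number of parameters. Identify $F$ with an integer $n$. A task is then described by $n$, $k$, two relations on $n$, and finitely many triples $(i,j,S)$ with $i,j<n$ and $S$ a parameter. So there are at most $\lambda$ isomorphism types. Apply Fact 2.2. ∎

In every application, $E(F,C,k)$ is defined from $C$, $k$, and the order and marking on $F$, without reference to the names of the elements of $F$. So invariance under isomorphism is automatic, and only density needs checking. We call a filter supplied by Lemma 3.3 *generic*.

## 4. Extending states

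Fix a partial order $\sqsubseteq$ on $P$ and a $\sqsubseteq$-state $\Gamma$. A state *decides* a constraint if it contains that constraint or its complement.

**Lemma 4.1.** *Given countably many parameters, some extension of $\Gamma$ decides every constraint with one of those parameters.*

*Proof.* The filter generated by $\Gamma$ in the algebra of cylinders is disjoint from the ideal of non-large cylinders. Extend it to an ultrafilter of that algebra disjoint from the ideal. For each constraint in question, add to $\Gamma$ whichever of it and its complement lies in this ultrafilter. ∎

**Lemma 4.2.**

(a) *Let $f:P\to P$ satisfy $f(p)\sqsubseteq p$ for all $p$. There is $\pi\in\omega^\omega$ such that $\Gamma\cup\{[\pi(x_p)=x_{f(p)}]:p\in P\}$ is an extension of $\Gamma$.*

(b) *Let $L\subseteq P$. There is $A\subseteq\omega$ such that $\Gamma\cup\{[x_p\in A]:p\in L\}\cup\{[x_p\notin A]:p\notin L\}$ is an extension of $\Gamma$.*

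*Proof.* (a) The marking is the graph of $f$. Let $\mathbb Q$ consist of the finite partial functions from $\omega$ to $\omega$, ordered by extension. Put $\sigma\in E(F,C,k)$ if $C$ contains a $k$-grid $u$ such that
$$\sigma(u_p(s))=u_{f(p)}(s{\restriction}F_{f(p)})$$
whenever $p,f(p)\in F$ and $s\in\operatorname{dom}u_p$. The right side is defined because $F_{f(p)}\subseteq F_p$.

Given $\sigma$, use (G) to choose $u$ with range disjoint from $\operatorname{dom}\sigma$. The integers $u_p(s)$ are distinct for distinct pairs $(p,s)$, so the displayed equations define an extension of $\sigma$. Thus $E(F,C,k)$ is dense. Let $\pi$ be any total function extending the union of a generic filter, and apply (E).

(b) Use the marking $L$ and finite partial functions $\sigma$ from $\omega$ to $2$. Require that, for some $k$-grid in $C$, the function $\sigma$ is $1$ on the $p$-parts with $p\in L$ and $0$ on the other parts. This is dense by (G). Let $A$ be the set on which the union of a generic filter takes the value $1$, and apply (E). ∎

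**Lemma 4.3.** *Let $g\in\omega^\omega$. There is an extension $\Gamma'$ of $\Gamma$ such that for every $p\in P$:*

(a) *$[x_p\in A]\in\Gamma'$ for some $A$ on which $g$ is constant or finite-to-one;*

(b) *$[x_p\in T]\in\Gamma'$ for some $T$ with $|T\cap g(n)|\le n$ for all $n$.*

*Proof.* We make successive extensions.

(a) By Lemma 4.1, we may assume that $\Gamma$ decides $[g(x_p)=m]$ for all $p$ and $m$. Let $R$ be the set of $p$ such that $[g(x_p)\ne m]\in\Gamma$ for every $m$. For $p\notin R$, (a) already holds. Use $R$ as the marking.

Let $\mathbb Q=[\omega]^{<\omega}\times\omega$, where $(a',m')$ extends $(a,m)$ if $a'\supseteq a$, $m'\ge m$, and $g\ge m$ on $a'\setminus a$. Put $(a,m)\in E(F,C,k)$ if $C$ contains a $k$-grid whose $p$-parts, for $p\in F\cap R$, lie in $a$.

To see density, fix $(a,m)$. The set
$$\{x\in C: g(x_p)\ge m\text{ for all }p\in F\cap R\}$$
is defined by finitely many members of $\Gamma$, so it contains a $k$-grid. Add the $p$-parts of this grid, for $p\in F\cap R$, to $a$.

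Take a generic filter containing conditions with arbitrarily large $m$, and let $A$ be the union of its first coordinates. For $(a,m)$ in the filter, $\{j\in A:g(j)<m\}\subseteq a$. So $g$ is finite-to-one on $A$. By (E), we may add $[x_p\in A]$ for all $p\in R$.

(b) No marking is needed. Let $\mathbb Q$ consist of the finite $a\subseteq\omega$ with $|a\cap g(n)|\le n$ for all $n$, larger sets being stronger. Put $a\in E(F,C,k)$ if $a$ includes the range of a $k$-grid in $C$.

Given $a$, let $M=|a|+|F|k^{|F|}$. By (G), choose a $k$-grid $u$ in $C$ with range above $\max_{n\le M}g(n)$. Then $a\cup\operatorname{ran}u\in\mathbb Q$, which proves density. Let $T$ be the union of a generic filter. By (E), we may add $[x_p\in T]$ for all $p$. ∎

The next lemma defeats one canonical cofinal map for all pairs in $D\times(P\setminus D)$ at once.

**Lemma 4.4.** *Let $D\subseteq P$ be downward closed for $\sqsubseteq$, and let $\varphi:\mathcal P(\omega)\to\mathcal P(\omega)$ be continuous and monotone. There are $A,B\subseteq\omega$ such that*

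(a) *$\Gamma\cup\{[x_p\in A]:p\in D\}\cup\{[x_q\in B]:q\notin D\}$ is an extension of $\Gamma$;*

(b) *there is no $X\subseteq A$ with $\emptyset\ne\varphi(X)\subseteq B$.*

*Proof.* The marking is $D$. Let $\mathbb Q$ consist of the triples $(a,b,m)$ with $a,b\subseteq m<\omega$ such that, for every $X\subseteq\omega$ with $X\cap m\subseteq a$,
$$\varphi(X)\cap b\neq\emptyset\ \Longrightarrow\ \varphi(X)\cap(m\setminus b)\ne\emptyset. \tag{2}$$
The triple $(\emptyset,\emptyset,0)$ is a condition. Say that $(a',b',m')$ extends $(a,b,m)$ if $m'\ge m$, $a'\cap m=a$ and $b'\cap m=b$.

Put $(a,b,m)\in E(F,C,k)$ if $C$ contains a $k$-grid whose parts indexed by $F\cap D$ lie in $a$ and whose other parts lie in $b$. To prove density, fix $(a,b,m)$ and let
$$M=|a|+|F|k^{|F|},\qquad K=k+2^M.$$
Take a $K$-grid $u$ in $C$ with range disjoint from $m$. We shrink it in two steps.

First shrink $H_r$ to size $k$ for each $r\in F\cap D$. Let $a'$ be the union of $a$ and the resulting parts indexed by $F\cap D$. Since $D$ is downward closed, these parts do not depend on the sets $H_q$ with $q\notin D$, and $|a'|\le M$. Let $w$ be the union of the other parts of this subgrid.

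Next, for each $y\subseteq a'$ with $\varphi(y)\cap w\ne\emptyset$, pick $j_y\in\varphi(y)\cap w$. Write $j_y=u_q(s)$, where $q\in F\setminus D$. Delete all the corresponding values $s(q)$ from the respective sets $H_q$. There are at most $2^M$ deletions, so we can then shrink each $H_q$, $q\in F\setminus D$, to size exactly $k$. Let $b'$ be the union of $b$ and the parts of the final $k$-grid indexed by $F\setminus D$. No $j_y$ belongs to $b'$.

Choose $m'\ge m$ so large that $a'\cup w\subseteq m'$ and (1) holds for $w$ and $m'$. We check (2) for $(a',b',m')$. Suppose $X\cap m'\subseteq a'$ and $\varphi(X)$ meets $b'$.

- Suppose $\varphi(X)$ meets $b$. Since $X\cap m\subseteq a$, it also meets $m\setminus b\subseteq m'\setminus b'$.
- Otherwise $\varphi(X)$ meets $w$. For $y=X\cap m'$ we have $\varphi(y)\cap w=\varphi(X)\cap w\neq\emptyset$. Hence $j_y\in\varphi(X)\cap(m'\setminus b')$.

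So $(a',b',m')$ is a condition. It extends $(a,b,m)$ and belongs to $E(F,C,k)$.

Let $A$ and $B$ be the unions of the first and second coordinates of a generic filter. Then (a) follows from (E). Every $(a,b,m)$ in the filter satisfies $A\cap m=a$ and $B\cap m=b$. If $X\subseteq A$ and $\varphi(X)$ meets $B$, then it meets $b$ for some such condition, and (2) gives $\varphi(X)\not\subseteq B$. This proves (b). ∎

## 5. Revealing the order slowly

We can use Lemma 4.4 only $\mathfrak c$ times. In general, $\mathfrak c$ downward closed sets cannot separate all pairs $q\not\le p$, as $P=\mathfrak c^+$ shows. We therefore use sets that are downward closed only for the part of the order revealed so far.

A *schedule* for $(P,\le)$ is a sequence $(\le_\alpha,D_\alpha,\eta_\alpha)_{\alpha<\mathfrak c}$ such that:

- **(S1)** the $\le_\alpha$ are partial orders on $P$, increasing with $\alpha$, whose union is $\le$;
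- **(S2)** $D_\alpha\subseteq P$ is downward closed for $\le_\alpha$, and $\eta_\alpha<\mathfrak c$;
- **(S3)** whenever $q\not\le p$ and $\eta<\mathfrak c$, there is $\alpha$ with $\eta_\alpha=\eta$, $p\in D_\alpha$ and $q\notin D_\alpha$.

Two functions on $\mathfrak c$ are *eventually different* if they agree only on a bounded set.

**Lemma 5.1.** *Suppose $\mathfrak c$ is regular, $|{\downarrow}p|\le\mathfrak c$ for all $p\in P$, and there are pairwise eventually different functions $\ell_p:\mathfrak c\to\mathfrak c$ $(p\in P)$. Then $P$ has a schedule.*

*Proof.* Fix a bijection $(\eta,\beta,\gamma)\mapsto\langle\eta,\beta,\gamma\rangle$ from $\mathfrak c^3$ onto $\mathfrak c$. For $r\in P$ and $\beta<\mathfrak c$ put
$$d_r(\beta)=\sup\{\langle\eta,\beta,\ell_r(\beta)\rangle:\eta<\beta\}<\mathfrak c .$$

We shall assign a time $\tau(r,p)<\mathfrak c$ to each pair $r<p$, and let $\le_\alpha$ be the reflexive transitive closure of
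$$\{(r,p):r<p,\ \tau(r,p)\le\alpha\}.$$
Any such assignment gives (S1). Put
$$Y_p(\beta)=\{r\in P: r\le_{d_r(\beta)}p\}.$$
We choose $\tau$ so that every $p\in P$ satisfies:

(i) $|Y_p(\beta)|<\mathfrak c$ for all $\beta<\mathfrak c$.

(ii) For each $q\not\le p$ there is a club of $\beta<\mathfrak c$ such that $\ell_r(\beta)\ne\ell_q(\beta)$ for all $r\in Y_p(\beta)$.

*Construction of $\tau$.* Enumerate $P$ as $(p_i)_{i<|P|}$. Put
$$O_i=\bigcup_{j<i}{\downarrow}p_j,\qquad N_i={\downarrow}p_i\setminus O_i .$$
At step $i$ we define $\tau(r,p)$ for all $p\in N_i$ and $r<p$. Since $O_i$ is downward closed, the sets $Y_p(\beta)$ for $p\in O_i$ are already determined. Inductively they satisfy (i) and (ii).

List the pairs $(r,p)$ with $r<p$ and $p\in N_i$, without repetition, as $(r_\xi,t_\xi)_{\xi<\mu}$, where $\mu\le\mathfrak c$. Put
$$Z_\xi(\beta)=\begin{cases}Y_{r_\xi}(\beta)&\text{if }r_\xi\in O_i,\\ \{r_\xi\}&\text{if }r_\xi\in N_i.\end{cases}$$
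By (i) and regularity, we can choose $\tau(r_\xi,t_\xi)<\mathfrak c$ with
$$\tau(r_\xi,t_\xi)>d_r(\beta)\quad\text{for all }\beta\le\xi\text{ and all }r\in Z_\xi(\beta). \tag{3}$$

We claim that for $p\in N_i$ and $\beta<\mathfrak c$,
$$Y_p(\beta)\subseteq\{p\}\cup\bigcup\{Z_\xi(\beta):\xi<\min(\beta,\mu),\ r_\xi\le p\}. \tag{4}$$
Let $r\in Y_p(\beta)\setminus\{p\}$. There is a chain $r=v_0<\dots<v_n=p$ with $\tau(v_j,v_{j+1})\le d_r(\beta)$ for all $j<n$. Take the least $j$ with $v_{j+1}\in N_i$. Then $(v_j,v_{j+1})=(r_\xi,t_\xi)$ for some $\xi$, and $r_\xi\le p$.

If $v_j\in O_i$, the chain shows that $r\in Y_{v_j}(\beta)$. If $v_j\in N_i$, minimality gives $j=0$, so $r=r_\xi$. In both cases $r\in Z_\xi(\beta)$. Since $\tau(r_\xi,t_\xi)\le d_r(\beta)$, condition (3) forces $\xi<\beta$. This proves (4).

Property (i) for $p$ follows from (4) and regularity. For (ii), let $q\not\le p$. If $r_\xi\le p$, then $q\not\le r_\xi$. So there is a club $\Lambda_\xi$ such that
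$$\ell_r(\beta)\ne\ell_q(\beta)\quad\text{for all }\beta\in\Lambda_\xi\text{ and }r\in Z_\xi(\beta).$$
This follows from the induction hypothesis if $r_\xi\in O_i$, and from eventual difference if $r_\xi\in N_i$. For all other $\xi<\mathfrak c$ let $\Lambda_\xi=\mathfrak c$. Intersect the diagonal intersection $\{\beta:\forall\xi<\beta\ (\beta\in\Lambda_\xi)\}$ with a final segment on which $\ell_p$ and $\ell_q$ differ everywhere. By (4), this club witnesses (ii). The construction of $\tau$ is complete.

*The schedule.* For $\alpha=\langle\eta,\beta,\gamma\rangle$ put $\eta_\alpha=\eta$ and
$$D_\alpha=\{p\in P:\ \ell_r(\beta)\ne\gamma\text{ for all }r\le_\alpha p\}.$$
Then (S2) holds.

For (S3), let $q\not\le p$ and $\eta<\mathfrak c$. Choose $\beta>\eta$ in the club from (ii), and let $\alpha=\langle\eta,\beta,\ell_q(\beta)\rangle$. Clearly $\eta_\alpha=\eta$ and $q\notin D_\alpha$. If $p\notin D_\alpha$, there is $r\le_\alpha p$ with $\ell_r(\beta)=\ell_q(\beta)$. Then
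$$\alpha=\langle\eta,\beta,\ell_r(\beta)\rangle\le d_r(\beta),$$
so $r\in Y_p(\beta)$. This contradicts the choice of $\beta$. Hence $p\in D_\alpha$. ∎

**Corollary 5.2.** *An admissible $P$ has a schedule in each of the following cases:*

(a) *$|P|\le\mathfrak c$;*

(b) *$\mathfrak c$ is regular and $|P|\le\mathfrak c^+$;*

(c) *$2^{<\mathfrak c}=\mathfrak c$.*

*Proof.* (a) Let every $\le_\alpha$ be $\le$, and let $(D_\alpha,\eta_\alpha)$ list all pairs $({\downarrow}p,\eta)$.

(b) By regularity and diagonalization, any $\mathfrak c$ functions $\mathfrak c\to\mathfrak c$ are eventually strictly dominated by a single function. Recursion gives $\mathfrak c^+$ pairwise eventually different functions. Apply Lemma 5.1.

(c) König's theorem gives $2^{\operatorname{cf}\mathfrak c}=\mathfrak c^{\operatorname{cf}\mathfrak c}>\mathfrak c$, so $\mathfrak c$ is regular. Choose distinct functions $z_p:\mathfrak c\to2$ for $p\in P$, and an injection $e$ from the set of binary sequences of length less than $\mathfrak c$ into $\mathfrak c$. Apply Lemma 5.1 with $\ell_p(\beta)=e(z_p{\restriction}\beta)$. ∎

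## 6. The simultaneous embedding

By Corollary 5.2, the next proposition completes the proofs of Theorem A and Theorem B(2).

**Proposition 6.1.** *An admissible partial order with a schedule has a simultaneous embedding into the rapid P-points.*

*Proof.* Fix a schedule $(\le_\alpha,D_\alpha,\eta_\alpha)_{\alpha<\mathfrak c}$ for $P$. Enumerate $\mathcal P(\omega)$ as $(X_\alpha)_{\alpha<\mathfrak c}$, the set $\omega^\omega$ as $(g_\alpha)_{\alpha<\mathfrak c}$, and the continuous monotone maps $\mathcal P(\omega)\to\mathcal P(\omega)$ as $(\varphi_\eta)_{\eta<\mathfrak c}$.

For each $p$ choose an injection $i_p:{\downarrow}p\to\mathfrak c$ such that $r\le_{i_p(r)}p$ for all $r\le p$. This can be done by a recursion of length at most $\mathfrak c$, because each $r$ has a final segment of permissible values. Put $f_\alpha(p)=r$ if $i_p(r)=\alpha$, and $f_\alpha(p)=p$ if there is no such $r$. Then
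$$f_\alpha(p)\le_\alpha p\qquad\text{and}\qquad\{f_\alpha(p):\alpha<\mathfrak c\}={\downarrow}p .$$

We build an increasing sequence $(\Gamma_\alpha)_{\alpha<\mathfrak c}$, where $\Gamma_\alpha$ is a $\le_\alpha$-state and each stage introduces only countably many parameters.

At stage $\alpha$, the set $\bigcup_{\beta<\alpha}\Gamma_\beta$ uses at most $|\alpha|+\aleph_0<\mathfrak c$ parameters. Its finite intersections are $\le_\alpha$-large, because enlarging the order preserves largeness. So it is a $\le_\alpha$-state. Obtain $\Gamma_\alpha$ from it by applying, in turn and with ${\sqsubseteq}={\le_\alpha}$:

1. Lemma 4.1, to decide $[x_p\in X_\alpha]$ for all $p$;
2. Lemma 4.2(a) to $f_\alpha$, obtaining $\pi_\alpha$;
3. Lemma 4.3 to $g_\alpha$;
4. Lemma 4.4 to $D_\alpha$ and $\varphi_{\eta_\alpha}$, obtaining $A_\alpha$ and $B_\alpha$.

Let $\Gamma^*=\bigcup_{\alpha<\mathfrak c}\Gamma_\alpha$ and
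$$\mathcal U_p=\{A\subseteq\omega:[x_p\in A]\in\Gamma^*\}.$$

*Each $\mathcal U_p$ is a rapid P-point.* Finite intersections from $\Gamma^*$ are $\le$-large, so finite intersections from $\mathcal U_p$ are infinite. By step 1, $\mathcal U_p$ contains every subset of $\omega$ or its complement. Hence it is a nonprincipal ultrafilter. By step 3 it is a rapid P-point.

*Reductions.* First note that
$$[\pi(x_p)=x_q]\in\Gamma^*\ \Longrightarrow\ \pi(\mathcal U_p)=\mathcal U_q. \tag{5}$$
Indeed, otherwise there is $A\in\mathcal U_q$ with $\pi^{-1}[A]\notin\mathcal U_p$. Then $[x_q\in A]$, $[\pi(x_p)\notin A]$ and $[\pi(x_p)=x_q]$ are members of $\Gamma^*$ with empty intersection, which is impossible.

Let $q\le p$, and choose $\alpha$ with $f_\alpha(p)=q$. By step 2 and (5), $\pi_\alpha(\mathcal U_p)=\mathcal U_q$. Since $\mathcal U_p$ is a P-point and $\mathcal U_q$ is nonprincipal, $\pi_\alpha$ is finite-to-one on a member of $\mathcal U_p$. Redefining it as the identity off that set shows $\mathcal U_q\le_{RB}\mathcal U_p$.

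*Non-reductions.* Suppose $q\not\le p$ but $\mathcal U_q\le_T\mathcal U_p$. By Fact 2.1, some $\varphi_\eta$ maps $\mathcal U_p$ onto a cofinal subset of $\mathcal U_q$. By (S3), choose $\alpha$ with $\eta_\alpha=\eta$, $p\in D_\alpha$ and $q\notin D_\alpha$. Step 4 gives $A_\alpha\in\mathcal U_p$ and $B_\alpha\in\mathcal U_q$.

Choose $X\in\mathcal U_p$ with $\varphi_\eta(X)\subseteq B_\alpha$. Then $\varphi_\eta(X\cap A_\alpha)\subseteq B_\alpha$ by monotonicity. This set belongs to $\mathcal U_q$, so it is nonempty. That contradicts Lemma 4.4(b). ∎

## 7. The Rudin–Keisler order without cardinal arithmetic

For Theorem B(1), we replace Lemma 4.4 and the schedule by the following lemma.

**Lemma 7.1.** *Let $\Gamma$ be a $\le$-state and $g\in\omega^\omega$. There are $Z\subseteq\omega$ and an extension $\Gamma'$ such that, for every $p$, the state $\Gamma'$ contains $[x_p\in Z]$ and at least one of the following:*

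- *$[g(x_p)=m]$ for some $m\in\omega$;*
- *$[g(x_p)=x_r]$ for some $r\le p$;*
- *$[g(x_p)\notin Z]$.*

*Proof.* By Lemma 4.1, we may assume that $\Gamma$ decides all constraints $[g(x_p)=m]$ and $[g(x_p)=x_r]$. If $[g(x_p)=x_r]\in\Gamma$, then $r\le p$. For if $r\not\le p$, then in a 2-grid on $\{p,r\}$, changing $s(r)$ changes the $r$-coordinate of a point but not its $p$-coordinate, so this constraint is not large.

Let $R$ be the set of $p$ for which all these constraints are decided negatively, and use $R$ as the marking. For a grid $u$ on $F$ put
$$W(u)=\bigcup_{p\in F\cap R}g[\operatorname{ran}u_p].$$

*Claim.* For every task $(F,C,k)$ and every $m$, the set $C$ contains a $k$-grid $u$ such that $\operatorname{ran}u$, $W(u)$ and $m$ are pairwise disjoint.

Add to the definition of $C$ the constraints $g(x_p)\ne x_r$ and $g(x_p)\neq i$, for $p\in F\cap R$, $r\in F$ and $i<m$. They belong to $\Gamma$, so the resulting set is large. Take a $K$-grid $u$ in it with range disjoint from $m$, where $K>|F|k^{|F|+1}$. Then $W(u)\cap m=\emptyset$ as well.

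A *collision* is an equation $g(u_p(s))=u_r(t)$ with $p\in F\cap R$. Each pair $(p,s)$ gives at most one collision. In a collision, $s$ and $t$ disagree at some common coordinate. Otherwise a common extension of $s$ and $t$ would give a point violating $g(x_p)\ne x_r$.

Choose a $k$-element subset of each $H_v$, uniformly and independently. A collision arising from $(p,s)$ survives in the resulting subgrid only if all values of $s$ are chosen, together with a second value at a coordinate of disagreement. This has probability at most $(k/K)^{|F_p|+1}$. So the expected number of surviving collisions is at most
$$\sum_{p\in F}K^{|F_p|}(k/K)^{|F_p|+1}\le |F|k^{|F|+1}/K<1 .$$
Some $k$-subgrid therefore has no collision. This proves the Claim.

Let $\mathbb Q=2^{<\omega}$. Put $\sigma\in E(F,C,k)$ if, for some $k$-grid $u$ in $C$, the sequence $\sigma$ is $1$ on $\operatorname{ran}u$ and $0$ on $W(u)$. This set is dense by the Claim. Let $Z$ be the set on which the union of a generic filter takes the value $1$. By (E), we may add $[x_p\in Z]$ for all $p$ and $[g(x_p)\notin Z]$ for all $p\in R$. ∎

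*Proof of Theorem B(1).* Since $|P|\le2^{\mathfrak c}$, there are sets $L_\alpha\subseteq P$ $(\alpha<\mathfrak c)$ separating the points of $P$. Repeat the construction of Proposition 6.1 with every $\le_\alpha$ equal to $\le$. Replace step 4 by Lemma 4.2(b) for $L_\alpha$, followed by Lemma 7.1 for $g_\alpha$.

As before, the $\mathcal U_p$ are rapid P-points, (5) holds, and $q\le p$ implies $\mathcal U_q\le_{RK}\mathcal U_p$. The applications of Lemma 4.2(b) make the $\mathcal U_p$ pairwise distinct.

Suppose $g(\mathcal U_p)=\mathcal U_q$, and consider the three alternatives of Lemma 7.1 for $g$ and $p$. The first is impossible because $\mathcal U_q$ is nonprincipal. The third is impossible because $Z\in\mathcal U_q$. So the second holds, and (5) gives $\mathcal U_q=\mathcal U_r$ for some $r\le p$. Hence $q=r\le p$. ∎

## 8. Remarks on the hypotheses

In Theorem A, $\operatorname{cov}(\mathcal M)$ cannot be replaced by $\mathfrak d$. In the Miller model over a model of GCH, $\mathfrak d=\mathfrak c=2^{<\mathfrak c}=\aleph_2$, and every P-point is generated by $\aleph_1$ sets (see [BS]). There are then only $\mathfrak c$ P-points, so no partial order of size $\mathfrak c^+$ embeds.

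The assumption $2^{<\mathfrak c}=\mathfrak c$ is used only in Corollary 5.2(c). We do not know whether the full Tukey characterization follows from $\operatorname{cov}(\mathcal M)=\mathfrak c$ alone.

## References

[B1] A. Blass, *The Rudin–Keisler ordering of P-points*, Trans. Amer. Math. Soc. 179 (1973), 145–166.

[B2] A. Blass, *Combinatorial cardinal characteristics of the continuum*, in Handbook of Set Theory, Springer, 2010, 395–489.

[BS] A. Blass and S. Shelah, *Near coherence of filters III: a simplified consistency proof*, Notre Dame J. Formal Logic 30 (1989), 530–538.

[D] N. Dobrinen, *Continuous and other finitely generated canonical cofinal maps on ultrafilters*, Fund. Math. 249 (2020); arXiv preprint, May 2015.

[DT] N. Dobrinen and S. Todorcevic, *Tukey types of ultrafilters*, Illinois J. Math. 55 (2011), 907–951.

[GRS] R. Graham, B. Rothschild and J. Spencer, *Ramsey Theory*, 2nd ed., Wiley, 1990.

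[KR1] B. Kuzeljević and D. Raghavan, *A long chain of P-points*, J. Math. Log. 18 (2018), 1850004.

[KR2] B. Kuzeljević and D. Raghavan, *Order structure of P-point ultrafilters and their relatives*, arXiv:2404.03238.

[RS] D. Raghavan and S. Shelah, *On embedding certain partial orders into the P-points under Rudin–Keisler and Tukey reducibility*, Trans. Amer. Math. Soc. 369 (2017), 4433–4455.

[RV] D. Raghavan and J. L. Verner, *Chains of P-points*, Canad. Math. Bull. 62 (2019), 856–868.

[S] A. Starosolski, *The Rudin–Keisler ordering of P-points under $\mathfrak b=\mathfrak c$*, J. Symb. Log. 86 (2021), 1691–1705.

[T] S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007.
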